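\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ul}{\underline}

\title[The rational orbit filtration of a generalized Kummer variety]{On the rational orbit filtration of a generalized Kummer variety: a short proof of Lin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the generalized Kummer variety of an abelian surface $A$. We give a short proof of Lin's theorem that the induced Beauville decomposition of $\CH_0(X)$ splits Voisin's rational orbit filtration. By inclusion-exclusion, the class of a point of $X$ is a polynomial in the class of the corresponding zero-cycle on $A$. One inclusion then follows from the positivity of a single intersection number, and the other from the diagonalization of a quadratic form.
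\end{abstract}

\maketitle

\section{Introduction}

The question behind this note is whether the Chow group of zero-cycles of a projective hyper-K\"ahler manifold $X$ has a natural grading. For a $K3$ surface, one is provided by the canonical zero-cycle of Beauville and Voisin~\cite{BV}, and Beauville~\cite{BeauvilleSplit} predicted that the conjectural Bloch-Beilinson filtration splits in every dimension. Voisin proposed a geometric source for this splitting, based on a notion due to Huybrechts.

\begin{Def}[\cite{Huybrechts,VoisinCoiso}]
A subvariety of $X$ is a \emph{constant cycle subvariety} if its points all have the same class in $\CH_0(X)$. For $p \ge 0$, let $S_p\CH_0(X)$ be the $\bQ$-span of the classes of points lying on a constant cycle subvariety of dimension $p$. These subspaces form the \emph{rational orbit filtration}.
\end{Def}

Voisin conjectured that this filtration is opposite to the Bloch-Beilinson filtration. For generalized Kummer varieties there is an explicit grading to compare it with. Let $A$ be an abelian surface, let $n \ge 1$, and let $X \subset A^{[n+1]}$ and $A_0^{n+1} \subset A^{n+1}$ be the fibers over $0$ of the sum maps. Consider the Hilbert-Chow morphism and the quotient map
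$$X \xrightarrow{\ \nu\ } K_{(n)} := A_0^{n+1}/\fS_{n+1} \xleftarrow{\ q\ } A_0^{n+1}.$$
They identify $\CH_0(X)$ with the $\fS_{n+1}$-invariant part of $\CH_0(A_0^{n+1})$. The Beauville decomposition for the abelian variety $A_0^{n+1}$ thus induces a grading $\CH_0(X) = \bigoplus_s \CH_0(X)_s$. The next two theorems are due to Lin~\cite{Lin} (see also~\cite{LinCorr}), the second being his main result.

\begin{thm}\label{thm-van}
The summands $\CH_0(X)_s$ with $s$ odd are zero.
\end{thm}

\begin{thm}\label{thm-coin}
For every abelian surface $A$, every $n \ge 1$ and every $p \ge 0$,
$$S_p\CH_0(X) = \bigoplus_{s \le n-p}\CH_0(X)_{2s}.$$
\end{thm}

The only earlier proof of Theorem~\ref{thm-coin} that we know is Lin's. He constructs a countable family of subvarieties of $K_{(n)}$ and shows that they support $S_p\CH_0(X)$. This takes a reduction to reduced subschemes, followed by an induction on $n$ modeled on~\cite{VoisinK3}. The induction splits into cases according to the projections to $A$, the value of $p$, and whether $A$ is a Jacobian or a product. Our purpose is to give a proof which needs neither the reduction, nor this induction, nor its cases.

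Here is the plan. For $a \in A$, and for $x \in X$ with $\nu(x) = q(a_0,\ldots,a_n)$, define classes in $\CH_0(A)$ by
$$t(a) := \tfrac12\bigl(\{a\} + \{-a\}\bigr) - \{0\}, \qquad T(x) := \sum_{i=0}^n \{a_i\} - (n+1)\{0\}.$$
The geometric part of the proof is the following bound.

\begin{pro}\label{pro-bound}
If $x \in X$ lies on a constant cycle subvariety of dimension $p$, then $p \le n$ and $T(x)$ is a linear combination of at most $n-p$ classes of the form $t(b)$, $b \in A$.
\end{pro}

The passage from $A$ back to $X$ is formal.

\begin{pro}\label{pro-poly}
There are graded linear maps $\Phi_s : \CH_0(A^s) \to \CH_0(X)$, $0 \le s \le n+1$, invariant under permutation of the factors of $A^s$, such that for all $x \in X$,
$$\{x\} = \sum_{s=0}^{n+1} \Phi_s\bigl(T(x)^{\times s}\bigr).$$
The $s$-th term lies in $\CH_0(X)_{2s}$.
\end{pro}

Since $t(b) \times t(b) = 0$, these two statements give the inclusion $\subset$ in Theorem~\ref{thm-coin}. For the other inclusion, we use an isogeny $A^n \to A_0^{n+1}$ which puts $T$ in diagonal form.

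Several of the ideas have earlier sources. Lemma~\ref{lem-meet} extends to isotropic subvarieties a positivity argument that Voisin gave for Lagrangian subvarieties of powers of a $K3$ surface~\cite[end of \S2]{VoisinK3}, and we treat multiplicities as she does in that section. The theta curve and diagonal translations are already used in Lin's construction. Mongardi, Pacienza and Pertusi~\cite[\S4]{MPP} recently adapted Voisin's induction to abelian surfaces. For subvarieties of $K_{(n)}$ they obtain Proposition~\ref{pro-bound} with $n-p+1$ in place of $n-p$. We gain the missing unit by first translating the subvariety along a curve. Proposition~\ref{pro-poly} is an elementary form of results that Vial~\cite{Vial} and Martin and Vial~\cite[\S2.2]{MV} obtain with birational motives. The use of square-zero classes follows the $K3$ case~\cite{BFMS,Vial}.

None of these results is assumed below. Apart from the facts needed to define the two sides of Theorem~\ref{thm-coin}, we use one classical theorem each of Bloch, Weil, Mumford and Brian\c{c}on, stated where it is applied. All four also enter Lin's proof.

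Section~\ref{sec-constr} contains the properties of $t$ and the construction of the isogeny. Proposition~\ref{pro-bound} is proved in Section~\ref{sec-bound}, Proposition~\ref{pro-poly} and Theorem~\ref{thm-van} in Section~\ref{sec-Beauville}, and Theorem~\ref{thm-coin} in Section~\ref{sec-coin}.

\subsection{Conventions and notation}

We work over $\bC$, subvarieties are closed, and Chow groups have rational coefficients. The choice of coefficients does not affect the notion of a constant cycle subvariety of $X$: the Albanese variety of $X$ is trivial, so its integral Chow group of zero-cycles has no torsion~\cite{Roitman}.

The class of a point $x$ is written $\{x\}$, and $z^{\times s}$ is the $s$-fold exterior product of a zero-cycle $z$. For $s=0$ it is the class of the point $A^0$. Multiplication by $k$ on an abelian variety is written $[k]$. We also regard $T$ as a function on $A_0^{n+1}$ and on $K_{(n)}$.

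\section{Constructing families of equivalent zero-cycles on $A$}\label{sec-constr}

\subsection{The quadratic map $t$}

Let $B$ be an abelian variety of dimension $g$. The Pontryagin product $\{b\} * \{b'\} = \{b+b'\}$ makes $\CH_0(B)$ a commutative $\bQ$-algebra with unit $\{0\}$, and a homomorphism $f$ of abelian varieties induces an algebra homomorphism $f_*$. By Bloch's theorem~\cite[Theorem 0.1]{Bloch}, any product of $g+1$ zero-cycles of degree $0$ vanishes. Hence
$$\ell(b) := \log\{b\} = -\sum_{j \ge 1} \tfrac1j\bigl(\{0\}-\{b\}\bigr)^{*j}$$
is a finite sum, $\ell(b)^{*(g+1)} = 0$, and
\begin{equation}\label{eqn-log}
\ell(b+b') = \ell(b)+\ell(b'), \qquad f_*\ell(b) = \ell(f(b)), \qquad \{b\} = \sum_{s=0}^g \frac{\ell(b)^{*s}}{s!}.
\end{equation}
On the surface $A$ this gives
\begin{equation}\label{eqn-t}
t(a) = \tfrac12\,\ell(a)^{*2}, \qquad \{a\} = \{0\} + \ell(a) + t(a).
\end{equation}
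As $\ell$ is additive, it follows that
\begin{equation}\label{eqn-T}
T(a_0,\ldots,a_n) = \sum_{i=0}^n t(a_i) \qquad \text{on } A_0^{n+1}.
\end{equation}

\begin{lem}\label{lem-square}
For all $a \in A$, we have $t(a) \times t(a) = 0$ in $\CH_0(A^2)$.
\end{lem}

\begin{proof}
Let $u = \ell(a,0)$ and $v = \ell(0,a)$ in the algebra $\CH_0(A^2)$. Each of $u$, $v$, $u+v$, $u-v$ is the push-forward of $\ell(a)$ by a homomorphism $A \to A^2$, so its fourth power is zero. Therefore
\[
48\; t(a) \times t(a) = 12\, u^{*2} * v^{*2} = (u+v)^{*4} + (u-v)^{*4} - 2u^{*4} - 2v^{*4} = 0. \qedhere
\]
\end{proof}

\begin{lem}\label{lem-curve}
There is an ample curve $C \subset A$, possibly reducible, with $t(c) = 0$ for all $c \in C$.
\end{lem}

\begin{proof}
Choose an isogeny $f : A' \to A$ with $A'$ principally polarized. By Weil's theorem~\cite[Corollary 11.8.2]{BL}, $A'$ is the Jacobian of a smooth curve of genus $2$ or a product $E \times E'$ of elliptic curves. Let $\Theta \subset A'$ be the genus $2$ curve, embedded with a Weierstrass point at the origin, or the union of the two factors $E$ and $E'$. Then $\Theta$ is ample, and for $c \in \Theta$ the divisors $\{c\}+\{-c\}$ and $2\{0\}$ are linearly equivalent on a component of $\Theta$. Take $C = f(\Theta)$.
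\end{proof}

We fix such a curve $C$ from now on.

\subsection{Construction}

For $1 \le j \le n$, let
$$v_j = (v_{j,0},\ldots,v_{j,n}) := (\underbrace{1,\ldots,1}_{j},-j,0,\ldots,0) \in \bZ^{n+1}.$$
These vectors have coordinate sum $0$, they are pairwise orthogonal, and $v_j \cdot v_j = j(j+1)$. Define
$$\phi : A^n \to A_0^{n+1}, \qquad \phi(b_1,\ldots,b_n) := \Bigl(\sum_{j=1}^n v_{j,i}\,b_j\Bigr)_{0 \le i \le n}.$$

\begin{lem}\label{lem-diag}
The homomorphism $\phi$ is an isogeny, and
\begin{equation}\label{eqn-diag}
T\bigl(\phi(b_1,\ldots,b_n)\bigr) = \sum_{j=1}^n j(j+1)\, t(b_j).
\end{equation}
In particular, for $0 \le s \le n$ and $\ul b = (b_1,\ldots,b_s) \in A^s$, the subvariety
$$F_{\ul b} := q\bigl(\phi(\ul b \times C^{n-s})\bigr) \subset K_{(n)}$$
has dimension $n-s$, and $T$ takes on it the constant value $\sum_{j=1}^s j(j+1)\,t(b_j)$.
\end{lem}

\begin{proof}
If $\phi(b_1,\ldots,b_n) = (a_0,\ldots,a_n)$, then $\sum_i v_{j,i}\,a_i = j(j+1)\,b_j$ by orthogonality. So $\phi$ has finite kernel and is an isogeny. By~\eqref{eqn-t} and~\eqref{eqn-T}, the left side of~\eqref{eqn-diag} equals
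$$\frac12\sum_i\Bigl(\sum_j v_{j,i}\,\ell(b_j)\Bigr)^{*2} = \frac12\sum_{j,k}(v_j \cdot v_k)\,\ell(b_j)*\ell(b_k) = \sum_j j(j+1)\,t(b_j).$$
The last assertion holds because $q \circ \phi$ is finite and $t$ vanishes on $C$.
\end{proof}

\section{The zero-cycles parameterized by a constant cycle subvariety}\label{sec-bound}

\subsection{A positivity lemma}

We use Mumford's theorem~\cite{Mumford} in the following form~\cite[Proposition 10.24]{VoisinBook}. Let $W'$ be a smooth projective variety and $\Gamma \in \CH^2(W' \times A)$ a correspondence. If $\Gamma_*\{w\} \in \CH_0(A)$ is independent of $w \in W'$, then $\Gamma^*$ is zero on $H^0(A,\Omega_A^2)$.

\begin{lem}\label{lem-meet}
Let $m_1,\ldots,m_k$ be positive integers, and let $W \subset A^k$ be an irreducible subvariety of dimension $d$ on which $(a_1,\ldots,a_k) \mapsto \sum_i m_i\,t(a_i)$ is constant. Then some point of $W$ has at least $d$ of its $k$ coordinates on $C$.
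\end{lem}

\begin{proof}
Since $C$ is ample, there is a basis $\alpha,\beta$ of $H^0(A,\Omega_A^1)$ such that the form
$$\kappa := \sqrt{-1}\,(\alpha \wedge \bar\alpha + \beta \wedge \bar\beta)$$
represents the cohomology class of $C$. Let $\pr_i : W \to A$ be the projections, and put $\alpha_i = \pr_i^*\alpha$ and $\beta_i = \pr_i^*\beta$. Apply Mumford's theorem on a desingularization of $W$, taking for $\Gamma$ the sum of the graphs of the maps $\pr_i$ and $-\pr_i$, each with multiplicity $m_i$. As $[-1]^*$ fixes $\alpha \wedge \beta$, we obtain
\begin{equation}\label{eqn-iso}
\sum_{i=1}^k m_i\,\alpha_i \wedge \beta_i = 0 \qquad \text{on the smooth locus } W_{\mathrm{reg}}.
\end{equation}

Fix $w \in W_{\mathrm{reg}}$, and regard the $\alpha_i$ and $\beta_i$ as linear forms on the tangent space $V$ of $W$ at $w$. Choose a set of indices $I$ such that $(\alpha_i)_{i \in I}$ is a basis of the span of $\alpha_1,\ldots,\alpha_k$ in $V^*$. Put $\lambda_i = \alpha_i$ for $i \in I$ and $\lambda_i = \beta_i$ for $i \notin I$. We claim that $\lambda_1,\ldots,\lambda_k$ span $V^*$. Indeed, suppose that they all vanish on $\xi \in V$. Then $\alpha_i(\xi) = 0$ for every $i$, and contracting~\eqref{eqn-iso} with $\xi$ gives
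$$\sum_{i \in I} m_i\,\beta_i(\xi)\,\alpha_i = 0.$$
So $\beta_i(\xi) = 0$ for $i \in I$ as well as for $i \notin I$, and $\xi = 0$. This proves the claim. We can thus choose a set $J$ of $d$ indices such that $(\lambda_j)_{j \in J}$ is a basis of $V^*$.

The form $\bigwedge_{j \in J}\pr_j^*\kappa$ is the sum of the forms $\bigwedge_{j \in J}\bigl(\sqrt{-1}\,\mu_j \wedge \bar\mu_j\bigr)$, where each $\mu_j$ is $\alpha_j$ or $\beta_j$. All of these are non-negative top-degree forms on $W_{\mathrm{reg}}$, and the one with $\mu_j = \lambda_j$ is positive at $w$. Hence
$$\int_W \bigwedge_{j \in J}\pr_j^*\kappa > 0.$$
This integral is the intersection number of $W$ with the subvariety of $A^k$ defined by the conditions $a_j \in C$ for $j \in J$. So $W$ meets that subvariety.
\end{proof}

\subsection{Translation along $C$}

\begin{proof}[Proof of Proposition~\ref{pro-bound}]
Let $Y \subset X$ be an irreducible subvariety of dimension $p$ whose points all have class $\{x\}$. The universal subscheme in $X \times A$ is a correspondence sending $\{y\}$ to $T(y) + (n+1)\{0\}$. So $T(y) = T(x)$ for all $y \in Y$.

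Suppose that a general point of $Y$ is a subscheme supported at $k$ distinct points, with multiplicities $m_1,\ldots,m_k$. By Brian\c{c}on's theorem~\cite{Briancon}, the subschemes of length $m$ supported at a given point of a smooth surface form a variety of dimension $m-1$. Therefore
$$\dim \nu(Y) \ge p - \sum_i (m_i - 1) = p + k - n - 1.$$
The finite morphism $A^k \to A^{n+1}/\fS_{n+1}$ which repeats the $i$-th coordinate $m_i$ times has closed image, and this image contains $\nu(Y)$. Choose an irreducible subvariety $Z \subset A^k$ mapping onto $\nu(Y)$. On $Z$ we have $\sum_i m_i a_i = 0$ and, by~\eqref{eqn-T}, $\sum_i m_i\,t(a_i) = T(x)$.

Let $C'$ be an irreducible component of $C$, and let $W$ be the image of
$$Z \times C' \to A^k, \qquad (a_1,\ldots,a_k;c) \mapsto (a_1+c,\ldots,a_k+c).$$
This map has finite fibers, because $\sum_i m_i(a_i+c) = (n+1)c$. Hence
$$\dim W = \dim Z + 1 \ge k - (n-p).$$
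Moreover, by~\eqref{eqn-t} and Lemma~\ref{lem-curve},
$$\sum_i m_i\,t(a_i+c) = \sum_i m_i\,t(a_i) + \ell\Bigl(\sum_i m_i a_i\Bigr) * \ell(c) + (n+1)\,t(c) = T(x).$$
So Lemma~\ref{lem-meet} applies to $W$. It gives a point $(b_1,\ldots,b_k) \in W$ for which the number of indices $i$ with $b_i \notin C$ is at most $k - \dim W \le n-p$. In particular $p \le n$, and $T(x) = \sum_{b_i \notin C} m_i\,t(b_i)$ has the required form.
\end{proof}

\section{The class of a point in the induced Beauville decomposition}\label{sec-Beauville}

\subsection{The grading}

For an abelian variety $B$, the Beauville decomposition~\cite{BeauvilleDec} of zero-cycles is
$$\CH_0(B) = \bigoplus_{s=0}^{\dim B}\CH_0(B)_s, \qquad \CH_0(B)_s = \bigl\{z \mid [k]_*z = k^s z \text{ for all } k \ne 0\bigr\}.$$
We call $s$ the \emph{weight}. Push-forwards by homomorphisms preserve weights, and weights add under exterior products. By~\eqref{eqn-log}, the class $\ell(b)^{*s}$ has weight $s$. So $t(a)$ has weight $2$, and by~\eqref{eqn-T} so does $T(x)$.

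As $K_{(n)}$ is a finite quotient of a smooth projective variety and $\nu$ is birational, the maps $q_*$ and $\nu_*$ give isomorphisms
$$\CH_0(A_0^{n+1})^{\fS_{n+1}} \simeq \CH_0(K_{(n)}) \simeq \CH_0(X);$$
see~\cite[Examples 1.7.6, 16.1.11 and 16.1.13]{Fulton}. We identify the last two groups. The induced Beauville decomposition is then defined by $\CH_0(X)_s := q_*\CH_0(A_0^{n+1})_s$.

\subsection{Inclusion-exclusion and the vanishing of the odd part}

\begin{proof}[Proof of Proposition~\ref{pro-poly}]
Write $\nu(x) = q(a_0,\ldots,a_n)$ and $z = \sum_i\{a_i\}$. Let $N$ be the set of indices $0,\ldots,n$. For a map $f : N \to N$, put $a_f = (a_{f(0)},\ldots,a_{f(n)}) \in A^{n+1}$. For a partition $P$ of $N$ into $|P|$ blocks, let $\delta_P : A^{|P|} \to A^{n+1}$ be the corresponding partial diagonal. Then $\delta_{P*}(z^{\times|P|})$ is the sum of the $\{a_f\}$ over the maps $f$ which are constant on each block of $P$.

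The indicator function of the set of bijections is $f \mapsto \prod_{i<j}\bigl(1 - \mathbf{1}_{f(i)=f(j)}\bigr)$. Expanding this product, we find integers $c_P$, independent of $x$, such that
$$\sum_{\sigma \in \fS_{n+1}}\{a_\sigma\} = \sum_P c_P\,\delta_{P*}\bigl(z^{\times|P|}\bigr).$$
Substitute $z = (n+1)\{0\} + T(x)$ and collect the terms in which $T(x)$ occurs $s$ times. This gives
\begin{equation}\label{eqn-sym}
\sum_{\sigma \in \fS_{n+1}}\{a_\sigma\} = \sum_{s=0}^{n+1}\Psi_s\bigl(T(x)^{\times s}\bigr) \qquad \text{in } \CH_0(A^{n+1}),
\end{equation}
where $\Psi_s$ is a linear combination, independent of $x$, of push-forwards by homomorphisms $A^s \to A^{n+1}$. In particular $\Psi_s$ preserves weights. Since $T(x)^{\times s}$ is symmetric, we may average $\Psi_s$ over $\fS_s$ and assume that it is invariant under permutations.

The homomorphism $\rho : A^{n+1} \to A_0^{n+1}$, $(y_i)_i \mapsto \bigl((n+1)y_i - \sum_j y_j\bigr)_i$, restricts to $[n+1]$ on $A_0^{n+1}$. The map $[n+1]_*$ is a graded automorphism of $\CH_0(A_0^{n+1})$. So
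$$\Pi := \frac{1}{(n+1)!}\; q_* \circ ([n+1]_*)^{-1} \circ \rho_* : \CH_0(A^{n+1}) \to \CH_0(X)$$
is graded and sends the left side of~\eqref{eqn-sym} to $\{x\}$. Take $\Phi_s = \Pi \circ \Psi_s$. The last assertion holds because $T(x)^{\times s}$ has weight $2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-van}]
Classes of points span $\CH_0(X)$, and by Proposition~\ref{pro-poly} they have no component of odd weight.
\end{proof}

\section{Comparison of the two filtrations}\label{sec-coin}

\subsection{Proof of Theorem~\ref{thm-coin}}

Suppose that $x \in X$ satisfies $T(x) = \sum_{j=1}^r e_j\,t(b_j)$, with $0 \le r \le n$ and $e_j \in \bQ$. In the expansion of $T(x)^{\times s}$, every term with a repeated index vanishes by Lemma~\ref{lem-square}. Thus $T(x)^{\times s} = 0$ for $s > r$, and Proposition~\ref{pro-poly} gives
\begin{equation}\label{eqn-top}
\{x\} \in r!\,e_1 \cdots e_r\,\Phi_r\bigl(t(b_1) \times \cdots \times t(b_r)\bigr) + \bigoplus_{s<r}\CH_0(X)_{2s},
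\end{equation}
where the first term has weight $2r$.

If $x$ lies on a constant cycle subvariety of dimension $p$, Proposition~\ref{pro-bound} allows us to take $r \le n-p$. This proves
$$S_p\CH_0(X) \subset \bigoplus_{s \le n-p}\CH_0(X)_{2s}.$$

Conversely, let $0 \le r \le n-p$, and assume that $\CH_0(X)_{2s} \subset S_p\CH_0(X)$ for all $s<r$. We show that the same holds for $s = r$, which will finish the proof. By Proposition~\ref{pro-poly}, $\CH_0(X)_{2r}$ is spanned by the classes $\Phi_r(T(x)^{\times r})$. By~\eqref{eqn-T}, it is therefore spanned by the classes
$$\gamma_{\ul b} := \Phi_r\bigl(t(b_1) \times \cdots \times t(b_r)\bigr), \qquad \ul b \in A^r.$$
Fix $\ul b$. By Lemma~\ref{lem-diag}, the subvariety $\nu^{-1}(F_{\ul b})$ has dimension at least $n-r \ge p$, and each of its points $x$ satisfies $T(x) = \sum_{j=1}^r j(j+1)\,t(b_j)$. By Proposition~\ref{pro-poly} these points all have the same class, which consequently lies in $S_p\CH_0(X)$. By~\eqref{eqn-top} and our assumption, this class is congruent to a non-zero multiple of $\gamma_{\ul b}$ modulo $S_p\CH_0(X)$. Hence $\gamma_{\ul b} \in S_p\CH_0(X)$. \qed

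\subsection{Final remarks}

Let $0 \le p \le n$.

\begin{enumerate}[i)]
\item The subvariety $V_p := q(\phi(A^{n-p} \times C^p))$ of $K_{(n)}$ has dimension $2n-p$. It is the union of the $p$-dimensional constant cycle subvarieties $F_{\ul b}$, $\ul b \in A^{n-p}$, and it contains a point with each value of $T$ used in the second half of the proof. So $S_p\CH_0(X)$ is the image of $\CH_0(V_p) \to \CH_0(K_{(n)})$. Lin proves the same statement for his subvariety $V_{p,1}$.

\item By Proposition~\ref{pro-poly} and the correspondence given by the universal subscheme, two points $x,y \in X$ are rationally equivalent if and only if $T(x) = T(y)$. This recovers the one-point case of the criterion of Martin and Vial~\cite[\S2.2]{MV}.

\item By Proposition~\ref{pro-bound}, formula~\eqref{eqn-top} and Theorem~\ref{thm-coin}, $S_p\CH_0(X)$ is spanned by the points $x$ for which $T(x)$ is a linear combination of at most $n-p$ classes $t(b)$. Descriptions of this kind, in terms of a filtration on $\CH_0(A)$, are studied by Chen, Li and Zhang~\cite{CLZ}, who establish one for $n=3$.
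\end{enumerate}

\end{document}
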